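# Almost sure diffusion for a lattice Schrödinger equation with Markovian noise and an aperiodic background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker, Tilocco and Zhang proved a central limit theorem for the noise-averaged position distribution of a lattice quantum particle in a periodic potential perturbed by Markovian noise. We extend it to all bounded ergodic potentials. Under a mild condition on the noise, we prove that it holds almost surely, with no averaging. For an arbitrary bounded potential we prove two-sided diffusive moment bounds with no logarithmic loss in time. We also determine the weak-noise behaviour of the diffusion matrix in the ballistic and localized regimes.

## 1. Introduction

### 1.1 The model

On $\ell^2(\mathbb Z^d)$, $d\ge1$, consider

$$i\partial_t\psi_t(x)=(H_0\psi_t)(x)+u(x)\psi_t(x)+\lambda v_x(\omega_t)\psi_t(x).\tag{1}$$

Here $\lambda>0$, $u$ is real with $|u|\le u_*$, and $\psi_0$ is a nonrandom unit vector. Put $p_t(x)=\mathbb E|\psi_t(x)|^2$, where $\mathbb E$ averages over the noise $(\omega_t)$ only. We assume the following.

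**(H)** $H_0(x,y)=h(x-y)$, where $h(0)=0$, $h(-\xi)=\overline{h(\xi)}$, the support of $h$ generates $\mathbb Z^d$, and $\sum_\xi|\xi|^m|h(\xi)|<\infty$ for some $m\ge2$.

**(M)** $(\omega_t)$ is a progressively measurable stationary Markov process on a space $\Omega$, with marginal $\mu$. Its law is invariant under a measure-preserving action $(\tau_x)_{x\in\mathbb Z^d}$ on $\Omega$. The semigroup $e^{-tB}f=\mathbb E[f(\omega_0)\mid\omega_t=\cdot\,]$ is strongly continuous on $L^2(\mu)$. For some $\gamma>0$, $\operatorname{Re}\langle f,Bf\rangle\ge\gamma\|f\|^2$ for all mean-zero $f\in\mathcal D(B)$.

**(N2)** $v_x=v\circ\tau_x$, where $v$ is real, has mean zero, and $|v|\le1$. For some $\chi>0$, $\|B^{-1}(v_x-v_y)\|\ge\chi$ whenever $x\ne y$.

With $m=2$, these conditions follow from the assumptions of [STZ, §2.1]. We do not need the sectoriality of $B$ assumed there. For the almost sure theorem only, we also assume:

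**(N4)** $\|B^{-1}(v_x+v_{x'}-v_y-v_{y'})\|\ge\chi$ unless $\{x,x'\}=\{y,y'\}$ as multisets.

If the noise consists of independent copies of a single-site process and $v\neq0$ depends on one site, the $B^{-1}v_x$ are orthogonal and (N4) holds. This covers the flip process of [STZ] and the Brownian noise of [S]. Remark 5.3 gives a more general criterion.

### 1.2 Previous results

- For $u=0$, Kang and Schenker [KS] proved a central limit theorem (CLT) for $p_t$. Musselman and Schenker [MS] proved diffusive scaling of all moments.
- Schenker [S] proved a CLT for a class of random $u$ that includes i.i.d. potentials and excludes periodic and almost periodic ones. It is averaged over both $u$ and the noise. Under localization, he showed that the diffusion matrix $D$ is of order $\lambda^2$. His setting also allows $m=1$ and noise depending on $u$, which we do not consider.
- Schenker, Tilocco and Zhang [STZ] proved the CLT for $p_t$, with convergence of second moments, for periodic $u$. Under an additional ballistic hypothesis they showed that $\lambda^2D$ has a positive limit.
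- For general bounded $u$, the known estimates are those of Tcheremchantsev [T], which lose logarithmic factors in $t$; see [STZ, §1.1].

These papers pose three conjectures, and I know of no earlier solution to any of them.

1. The CLT holds almost surely [S, Conjecture 1.3].
2. For every bounded $u$, the lower and upper diffusion constants are positive and finite. They are $O(\lambda^{-2})$ for ballistic backgrounds and $O(\lambda^2)$ for localized ones [STZ, Conjecture 1.3].
3. The almost Mathieu background with coupling $g$ has a smooth diffusion constant, of order $\lambda^{-2}$ for $|g|<1$ and $\lambda^2$ for $|g|>1$ [STZ, Conjecture 1.5].

### 1.3 New results

Fix any $\lambda_0$ and let $0<\lambda\le\lambda_0$. Unless stated otherwise, the positive constants $c,C$ depend only on $d,h,m,u_*,\gamma,\chi,\lambda_0$ and on their subscripts.

**Theorem 1 (every bounded potential).** We have $\sup_xp_t(x)\le C(\lambda^2t)^{-d/2}$. If $0<q<2m$ and $\sum|x|^q|\psi_0(x)|^2<\infty$, then

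$$c_q\lambda^q\le\liminf_{t\to\infty}\frac{\sum_x|x|^qp_t(x)}{t^{q/2}}\le\limsup_{t\to\infty}\frac{\sum_x|x|^qp_t(x)}{t^{q/2}}\le C_q\lambda^{-q}\log^{q/2}(2+\lambda^{-1}).$$

Let $\Theta=[-u_*,u_*]^{\mathbb Z^d}$, with shifts $T_xw=w(\cdot+x)$, and let $\nu$ be an ergodic shift-invariant probability measure on $\Theta$. Call $u$ **$\nu$-generic** if

$$\lim_{L\to\infty}L^{-d}\sum_xf(x/L)\phi(T_xu)=\int f\,dy\int\phi\,d\nu\qquad\text{for all }f\in C_c(\mathbb R^d),\ \phi\in C(\Theta).$$

By the ergodic theorem, $\nu$-almost every $u$ is generic. So is every potential sampled continuously along any orbit of a uniquely ergodic system. This includes all periodic, almost periodic and Sturmian potentials. Genericity is unaffected by changing $u$ on a set of density zero.

Let $\mathcal N_D$ denote the centred Gaussian law with covariance $D$.

**Theorem 2 (CLT in the mean).** There is a positive definite matrix $D=D(\nu,\lambda)$ such that, for every $\nu$-generic $u$ and every bounded continuous $f$,

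$$\lim_{t\to\infty}\sum_xf(x/\sqrt t)\,p_t(x)=\int f\,d\mathcal N_D .$$

If $q<2m$ and $\sum|x|^q|\psi_0(x)|^2<\infty$, this extends to continuous $f$ with $f(y)=O(1+|y|^q)$.

**Theorem 3 (almost sure CLT).** Assume also (N4), and let $u$ be $\nu$-generic. With probability one, for every unit vector $\psi_0$ and every bounded continuous $f$,

$$\lim_{t\to\infty}\sum_xf(x/\sqrt t)\,|\psi_t(x)|^2=\int f\,d\mathcal N_D .$$

For unbounded $f$ and $\psi_0$ as in Theorem 2, this limit holds in $L^1(\mathbb P)$.

For $k\in\mathbb R^d$, define the noiseless second moment and the ballistic coefficient by

$$\mathcal M_k(t)=\int\sum_x(k\cdot x)^2\big|\langle\delta_x,e^{-it(H_0+w)}\delta_0\rangle\big|^2\,\nu(dw),\qquad W(k)=\lim_{t\to\infty}\frac{\mathcal M_k(t)}{t^2}.$$

The limit exists by (20) below.

**Theorem 4 (the diffusion matrix).**

(a) $c\lambda^2\le D\le C\lambda^{-2}$. The diffusion matrix of the potential $gu$ is real analytic in $(g,\lambda)\in\mathbb R\times(0,\infty)$.

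(b) $D^0=\lim_{\lambda\to0}\lambda^2D$ exists, and $k\cdot D^0k\ge cW(k)$. If $h$ is real, then also $k\cdot D^0k\le CW(k)$.

(c) For periodic $u$, $D^0$ is always positive definite.

(d) If $\sup_t\mathcal M_k(t)<\infty$ for all $k$, then $\lambda^{-2}D$ has a positive definite limit as $\lambda\to0$.

**Corollary 5 (almost Mathieu).** Take $d=1$, $h(\pm1)=1$ and $h=0$ otherwise, and the potential $2g\cos2\pi(\theta+\alpha x)$. For every irrational $\alpha$ and every $\theta$, the diffusion constant $D(g,\lambda)\in(0,\infty)$ exists. It is independent of $\theta$ and real analytic on $\mathbb R\times(0,\infty)$. As $\lambda\to0$:

- if $|g|<1$, then $\lambda^2D$ has a positive finite limit;
- if $|g|>1$ and $\alpha$ is Diophantine, then $\lambda^{-2}D$ has a positive finite limit.

Theorems 2 and 4 contain the main theorem of [STZ], remove periodicity from its CLT, and show that its ballistic hypothesis is unnecessary. Theorem 3, with Fubini's theorem, proves conjecture 1, and it appears to be new even for $u=0$. Corollary 5 proves conjecture 3.

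Theorem 1 proves the first assertion of conjecture 2. Theorem 4 proves its small-$\lambda$ assertions for generic potentials, with ballistic motion and localization understood through $\mathcal M_k$. I do not prove those small-$\lambda$ assertions for non-generic potentials.

### 1.4 Methods

We use Pillet's formula [P], as do [KS, S, STZ]. In place of their Fourier analysis we use a modified energy in the style of hypocoercivity [DMS], combined with Nash's inequality as in [BDMMS]. The tail bound uses Davies' exponential weights [Da] and an iteration over time scales in the spirit of [G]. Theorem 2 adapts the corrector method of stochastic homogenization [PV]. Theorem 3 rests on a two-replica estimate, Proposition 5.2. Deducing an almost sure CLT from a two-copy variance bound is a familiar strategy for random walks in random environments [BS].

## 2. Energy estimates

Let $\mathcal H$ be the Hilbert space of square-integrable maps from $\Omega$ to the Hilbert–Schmidt operators on $\ell^2(\mathbb Z^d)$, viewed as kernels $F(\omega;x,y)$. Define

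$$AF=[H_0+u,F],\qquad (VF)(x,y)=(v_x-v_y)F(x,y),\qquad\mathcal L=B+iA+i\lambda V .$$

The operators $A$ and $V$ are bounded and self-adjoint. If $U(t,s)$ is the propagator of (1), Pillet's formula and its adjoint are

$$\begin{aligned}e^{-t\mathcal L}F&=\mathbb E[U(t,0)F(\omega_0)U(t,0)^*\mid\omega_t=\cdot\,],\\ e^{-t\mathcal L^*}F&=\mathbb E[U(t,0)^*F(\omega_t)U(t,0)\mid\omega_0=\cdot\,].\end{aligned}\tag{2}$$

Indeed, condition the integrated von Neumann equation on $\omega_t$. By the Markov property, the first right-hand side solves

$$F(t)=e^{-tB}F-i\int_0^te^{-(t-s)B}(A+\lambda V)F(s)\,ds .$$

This argument also applies when the hopping is piecewise constant in time.

Decompose $\mathcal H=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$ into nonrandom diagonal kernels, nonrandom off-diagonal kernels, and kernels of $\mu$-mean zero. Write $F_i=P_iF$ for the components and $F^\perp=F_1+F_2$. Identify $\mathcal H_0$ with $\ell^2(\mathbb Z^d)$. If $\rho_t=|\psi_t\rangle\langle\psi_t|$, then $P_0e^{-t\mathcal L}\rho_0=p_t$.

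The operator $B$ vanishes on $\mathcal H_0\oplus\mathcal H_1$. On $\mathcal H_2$ it is invertible, with $\operatorname{Re}B\ge\gamma$. Moreover,

$$\begin{gathered}AP_2=P_2A,\qquad P_0AP_0=0,\qquad VP_0=0,\qquad P_1VP_1=0,\\ \operatorname{Re}\langle VF,B^{-1}VF\rangle\ge\gamma\chi^2\|F\|^2\quad(F\in\mathcal H_1).\end{gathered}\tag{3}$$

The inequality follows from (N2), since its left side is at least $\gamma\|B^{-1}VF\|^2$. These properties persist when $(B,A,V)$ is replaced by $(B^*,-A,-V)$. The next lemma uses nothing else, so it also applies to $\mathcal L^*$ and to two further spaces introduced later. Put

$$Q(F)=\|F^\perp\|^2+\|AF_0\|^2 .$$

**Lemma 2.1.** There is a self-adjoint operator $M$ with $\frac12\le M\le2$ such that

$$2\operatorname{Re}\langle MF,\mathcal LF\rangle\ge c\lambda^2Q(F)\qquad\text{for }F\in\mathcal D(B),\tag{4}$$

$$|\langle MF,r\rangle|\le CQ(F)^{1/2}\|r\|\qquad\text{whenever }P_0r=0.\tag{5}$$

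*Proof.* For a small $a>0$, define $M$ by

$$\langle F,MF\rangle=\|F\|^2+a\lambda\operatorname{Re}\langle iVF_1,B^{-1}F_2\rangle+a^{3/2}\lambda^2\operatorname{Re}\langle iAF_0,F_1\rangle .$$

Then $\frac12\le M\le2$ and $\|(M-1)F\|\le CQ(F)^{1/2}$, which gives (5). The equation $\dot F=-\mathcal LF$ reads

$$\begin{aligned}\dot F_0&=-iP_0AF_1,\\ \dot F_1&=-iAF_0-iP_1AF_1-i\lambda P_1VF_2,\\ \dot F_2&=-BF_2-iAF_2-i\lambda VF_1-i\lambda P_2VF_2.\end{aligned}$$

Set $x=\|F_2\|$, $y=\lambda\|F_1\|$ and $z=\lambda\|AF_0\|$. Then

$$\begin{aligned}\tfrac d{dt}\|F\|^2&\le-2\gamma x^2,\\ \tfrac d{dt}\lambda\operatorname{Re}\langle iVF_1,B^{-1}F_2\rangle&\le-\gamma\chi^2y^2+Cx(x+y+z),\\ \tfrac d{dt}\lambda^2\operatorname{Re}\langle iAF_0,F_1\rangle&\le-\tfrac12z^2+C(x^2+y^2).\end{aligned}$$

Use $aCx(y+z)\le\gamma x^2+C'a^2(y^2+z^2)$. Since $a^2\ll a^{3/2}\ll a$, a small fixed $a$ gives $\frac d{dt}\langle F,MF\rangle\le-c(x^2+y^2+z^2)$. This implies (4). ∎

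Nonrandom kernels lie in $\mathcal D(B)\cap\mathcal D(B^*)$, so all solutions used below are differentiable, piecewise so in Section 3. Integrating (4) along a solution gives

$$\int_s^\infty Q(F(t))\,dt\le C\lambda^{-2}\|F(s)\|^2.\tag{6}$$

Choose $R_*\ge1$ so that $\{\xi\in\operatorname{supp}h:|\xi|\le R_*\}$ generates $\mathbb Z^d$. With $\nabla$ the nearest-neighbour gradient, every $f\in\mathcal H_0$ satisfies

$$\|Af\|^2=\sum_\xi|h(\xi)|^2\|f(\cdot+\xi)-f\|_2^2\ge c\|\nabla f\|_2^2.\tag{7}$$

*Truncating at $R$* means replacing $h$ by $h1_{|\xi|\le R}$. All constants in this section are uniform over truncations at $R\ge R_*$.

**Lemma 2.2.** Let $F$ solve $\dot F=-\mathcal LF$ or $\dot F=-\mathcal L^*F$ on $[s,t]$. If its values are positive operators of trace at most one, then

$$\|F(t)\|^2\le C(\lambda^2(t-s))^{-d/2}.$$

*Proof.* Nash's inequality on $\mathbb Z^d$ is $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$. We have $\|F_0\|_1\le1$ and $\|F^\perp\|\le1$, so (7) gives $\|F\|^{2+4/d}\le CQ(F)$. By (4), $\mathcal E=\langle F,MF\rangle$ satisfies $\dot{\mathcal E}\le-c\lambda^2\mathcal E^{1+2/d}$. Integrate. ∎

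**Lemma 2.3.** Truncate at $R\ge R_*$, and let $\phi\ge0$ be 1-Lipschitz on $\mathbb Z^d$. For $F\in\mathcal D(B)$,

$$\|e^{\phi/R}e^{-t\mathcal L}F\|\le2e^{Ct/(\lambda R)^2}\|e^{\phi/R}F\|,$$

where the weight acts by left multiplication.

*Proof.* By monotone convergence we may assume that $\phi$ is bounded. Then $Z=e^{\phi/R}e^{-t\mathcal L}F$ solves $\dot Z=-\mathcal LZ-iH'Z$, where $H'=e^{\phi/R}H_0e^{-\phi/R}-H_0$. This matrix has zero diagonal and norm at most $C/R$. Thus $P_0(H'Z_0)=0$. Splitting $H'Z=H'Z_0+H'Z^\perp$ and using (5), we get

$$|\langle MZ,H'Z\rangle|\le CR^{-1}\|Z\|\,Q(Z)^{1/2}.$$

By (4) and Young's inequality, $\frac d{dt}\langle Z,MZ\rangle\le C(\lambda R)^{-2}\langle Z,MZ\rangle$. ∎

## 3. Proof of Theorem 1

Put $\epsilon(t)=\sum_{|\xi|>t^{1/12}}|\xi|^m|h(\xi)|$, which tends to zero, and $t_*=\max(2,R_*^{12})$.

**Proposition 3.1.** For $t\ge t_*$, $R\ge t^{1/3}$ and $r>0$,

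$$\sum_{|x|>r}p_t(x)\le3\sum_{|x|>r/2}|\psi_0(x)|^2+C\Big(\frac{R^2}{\lambda^2t}\Big)^{d/4}\exp\Big(\frac{Ct}{\lambda^2R^2}-\frac r{4R}\Big)+C\Big(\frac{\epsilon(t)\,t}{R^m}\Big)^2.\tag{8}$$

*Proof.* Let $\vartheta=2^{-1/(2m)}$, $t_j=2^{-j}t$ and $R_j=\vartheta^jR$. Choose $J$ with $1\le t_J<2$. For $j\le J$ we have $R_j\ge t^{1/12}\ge R_*$ and $t_j/R_j^2\le t/R^2$.

Let $\tilde\psi$ start from $1_{|x|\le r/2}\psi_0$. Evolve it with the hopping truncated at $R_J$ on $[0,t_J]$, and at $R_j$ on $(t_{j+1},t_j]$ for $j<J$. Duhamel's formula gives, for every noise path,

$$\|\psi_t-\tilde\psi_t\|\le\|1_{|x|>r/2}\psi_0\|+\epsilon(t)\sum_jt_jR_j^{-m}\le\|1_{|x|>r/2}\psi_0\|+4\epsilon(t)tR^{-m}.\tag{9}$$

Define $F(s)=\mathbb E[\,|\tilde\psi_s\rangle\langle\tilde\psi_s|\mid\omega_s=\cdot\,]$, $\phi(x)=(|x|-r/2)_+$, and

$$n_j=(\lambda^2t_j)^{d/4}\|e^{\phi/R_j}F(t_j)\|.$$

Lemma 2.2 on $[t_j/2,t_j]$ gives $(\lambda^2t_j)^{d/4}\|F(t_j)\|\le C$. Since $1/R_j=\vartheta/R_{j+1}$, Hölder's inequality gives

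$$\|e^{\phi/R_j}F\|\le\|e^{\phi/R_{j+1}}F\|^\vartheta\|F\|^{1-\vartheta}.$$

Lemma 2.3 therefore yields $n_j\le\kappa n_{j+1}^\vartheta$, with $\kappa=Ce^{Ct/(\lambda R)^2}\ge1$. It also yields $n_J\le\kappa$, because $\phi$ vanishes on the support of $\tilde\psi_0$. Hence $n_0\le\kappa^{1/(1-\vartheta)}$.

For $|x|>r$ we have $\phi(x)\ge|x|/2$. By Cauchy–Schwarz,

$$\sum_{|x|>r}\mathbb E|\tilde\psi_t(x)|^2\le\|e^{\phi/R}F(t)\|\Big(\sum_{|x|>r}e^{-|x|/R}\Big)^{1/2}\le Cn_0(\lambda^2t)^{-d/4}R^{d/2}e^{-r/(4R)}.$$

Together with (9), this proves (8). ∎

Given $0<b<2m$, take $r=a\sqrt t$ and $R=a^{b/(2m)}\sqrt t$ in (8). For $a\ge1$ and $t\ge t_*$ we obtain

$$\sum_{|x|>a\sqrt t}p_t(x)\le3\sum_{|x|>a\sqrt t/2}|\psi_0(x)|^2+C_{\lambda,b}\,a^{-b}.\tag{10}$$

Suppose $\psi_0$ has a finite $q$-th moment, and choose $b>q$. The integral of the first term on the right against $qa^{q-1}da$ is $O(t^{-q/2})$. Consequently

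$$\lim_{a\to\infty}\limsup_{t\to\infty}\sum_{|x|>a\sqrt t}|x/\sqrt t|^q\,p_t(x)=0.\tag{11}$$

*Upper bound.* Fix $a\ge1/\lambda$. In (8) take $r=a\sqrt t$ and $R=C'\sqrt t/(\lambda^2a)$, with $C'$ large. This gives

$$\limsup_{t\to\infty}\sum_{|x|>a\sqrt t}p_t(x)\le\min\{1,\ C\lambda^{-d}e^{-c\lambda^2a^2}\}.$$

For $a<1/\lambda$ use the bound 1. Integrating against $qa^{q-1}da$, and using (11) to pass to the limit, proves the upper moment bound.

*Pointwise and lower bounds.* By (2) and Lemma 2.2,

$$p_{2t}(x)=\big\langle e^{-t\mathcal L^*}|\delta_x\rangle\langle\delta_x|,\ e^{-t\mathcal L}\rho_0\big\rangle\le C(\lambda^2t)^{-d/2}.$$

Thus, for small $c$ and large $t$, the ball $|x|\le c\lambda\sqrt t$ carries at most half of the mass of $p_t$. This gives the lower moment bound and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The diffusion matrix

A kernel $\Phi(w,\omega;x,y)$, with $w\in\Theta$, is *covariant* if

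$$\Phi(w,\omega;x+z,y+z)=\Phi(T_zw,\tau_z\omega;x,y).$$

It is determined by its column $y=0$. Let $\widehat{\mathcal H}$ be the Hilbert space of covariant kernels with norm

$$\|\Phi\|_\nu^2=\iint\sum_x|\Phi(w,\omega;x,0)|^2\,d\mu\,d\nu .$$

By invariance of $\nu\times\mu$, transposition and translation of either lattice argument are unitary. Define $A\Phi=[H_0+w,\Phi]$, and define $V,B,\mathcal L,P_i$ as before. Then $A$ and $V$ are bounded and self-adjoint, and (3) holds.

Identify $\phi\in L^2(\nu)$ with the kernel $\phi(T_xw)\delta_{xy}\in\widehat{\mathcal H}_0$. The restriction $A_0:\widehat{\mathcal H}_0\to\widehat{\mathcal H}_1$ of $A$ and its adjoint $A_0^*=P_0AP_1$ are

$$\begin{aligned}(A_0\phi)(w;\xi,0)&=h(\xi)\big(\phi(w)-\phi(T_\xi w)\big),\\ (A_0^*\Phi)(w)&=\sum_\xi\overline{h(\xi)}\big(\Phi(w;\xi,0)-\Phi(T_{-\xi}w;\xi,0)\big).\end{aligned}\tag{12}$$

If $\mathcal L\Phi=0$, then $Q(\Phi)=0$ by (4). By (12) and ergodicity, $\Phi$ is then a multiple of the identity kernel $I$. Hence

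$$\overline{\operatorname{ran}\mathcal L^*}=I^\perp.\tag{13}$$

Let $N=\ker A_0^*\subset\widehat{\mathcal H}_1$, and let $\Pi$ be the orthogonal projection onto $N$. With $X$ the position operator, the velocity $j_k=i[H_0,k\cdot X]$ has kernel $-ik\cdot(x-y)h(x-y)$. It does not depend on $w$, so $j_k\in N$. By (H), $c|k|\le\|j_k\|_\nu\le C|k|$. Write $j_a$ when $k$ is the $a$-th basis vector.

For $0\le\lambda\le\lambda_0$, let $\Gamma=P_2\mathcal LP_2$ on $\widehat{\mathcal H}_2$. It is invertible, with $\operatorname{Re}\Gamma\ge\gamma$. On $\widehat{\mathcal H}_1$ put $\Sigma_\lambda=P_1V\Gamma^{-1}VP_1$. Then

$$\|\Sigma_\lambda\|\le C,\qquad\operatorname{Re}\Sigma_\lambda\ge c.\tag{14}$$

For the second bound we follow [KS]. If $\Xi=\Gamma^{-1}V\Phi$, then $\operatorname{Re}\langle\Phi,\Sigma_\lambda\Phi\rangle_\nu\ge\gamma\|\Xi\|_\nu^2$, while $\chi\|\Phi\|_\nu\le\|B^{-1}\Gamma\Xi\|_\nu\le C\|\Xi\|_\nu$.

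For $\lambda>0$, (14) shows that $\Lambda=\Pi(iA+\lambda^2\Sigma_\lambda)\Pi$ is invertible on $N$. Define

$$\sigma_{ab}=\langle j_b,(\Lambda^*)^{-1}j_a\rangle_\nu,\qquad D=\sigma+\sigma^{\mathsf T}.$$

The antiunitary map $\Phi(x,y)\mapsto\overline{\Phi(y,x)}$ fixes each $j_a$ and commutes with $iA,iV,B,P_i$. It therefore commutes with $\Lambda$, and $\sigma$ is real. Hence

$$k\cdot Dk=2\langle j_k,\Lambda^{-1}j_k\rangle_\nu=2\lambda^2\operatorname{Re}\langle\Lambda^{-1}j_k,\Sigma_\lambda\Lambda^{-1}j_k\rangle_\nu.\tag{15}$$

Since $\|\Lambda\|\le C$ and $\|\Lambda^{-1}\|\le C\lambda^{-2}$, we get $c\lambda^2\le D\le C\lambda^{-2}$.

### 4.2 Continuous correctors

From here to the end of Section 5, constants may also depend on $\lambda$ and on the test function $f$.

We must evaluate kernels at the single point $w=u$. Let $\mathfrak C$ be the space of covariant kernels whose column $y=0$ is a continuous map $\Theta\to L^2(\Omega\times\mathbb Z^d)$, with the supremum norm. The operators $A,V,P_i$ and right multiplication by $j_b$ preserve $\mathfrak C$.

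Let $\mathfrak C_B\subset\mathfrak C$ consist of the kernels that are continuous in the graph norm of $B^*$. It is a core for $\mathcal L^*$ in $\widehat{\mathcal H}$, because it contains all finite sums of products of a function in $C(\Theta)$, a function in $\mathcal D(B^*)$, and a $\delta_\xi$.

**Lemma 4.1.** For each $\varepsilon>0$ there are $\Phi^a,\Psi^{ab}\in\mathfrak C_B$ such that $P_0\mathcal L^*\Phi^a=0$ at every $w\in\Theta$, and

$$\|\mathcal L^*\Phi^a-j_a\|_\nu\le\varepsilon,\qquad\|\mathcal L^*\Psi^{ab}-\Phi^aj_b+\sigma_{ab}I\|_\nu\le\varepsilon.$$

*Proof.* We first show that the elements of $P_1\mathfrak C$ annihilated by $A_0^*$ at every $w$ are dense in $N$. Let $\Delta=\sum_\xi|h(\xi)|^2(2-T_\xi-T_{-\xi})$ act on the variable $w$. By (12), $A_0^*A_0=\Delta$, and $\Delta$ commutes with $A_0^*$. For $\Phi\in P_1\mathfrak C$ and $\delta>0$, set

$$\Phi^{(\delta)}=\Phi-A_0(\delta+\Delta)^{-1}A_0^*\Phi-\delta(\delta+\Delta)^{-1}\Phi+\int\Phi\,d\nu .$$

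The resolvent is a uniformly convergent Neumann series in the shifts, so $\Phi^{(\delta)}\in P_1\mathfrak C$. Direct substitution gives $A_0^*\Phi^{(\delta)}=0$ everywhere. As $\delta\to0$, the spectral theorem shows that the first two terms together converge in $\widehat{\mathcal H}$ to $\Pi\Phi$. The last two cancel in the limit, by ergodicity. Since $P_1\mathfrak C$ is dense in $\widehat{\mathcal H}_1$, the claim follows.

Now let $\Xi_1=(\Lambda^*)^{-1}j_a\in N$ and $\Xi_2=i\lambda(\Gamma^*)^{-1}V\Xi_1$. Then

$$\mathcal L^*(\Xi_1+\Xi_2)=(-iA+\lambda^2\Sigma_\lambda^*)\Xi_1 .$$

This vector lies in $\widehat{\mathcal H}_1$, and its projection onto $N$ is $j_a$. It therefore differs from $j_a$ by an element of $\overline{\operatorname{ran}A_0}$. Since $\mathcal L^*\phi=-iA_0\phi$, adding a suitable $\phi\in C(\Theta)$ makes the difference arbitrarily small.

Approximate $\Xi_1$ using the density claim, and approximate $\Xi_2$ in graph norm by elements of $P_2\mathfrak C_B$. The sum of $\phi$ and these approximations is the required $\Phi^a$.

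Finally, $\langle I,\Phi^aj_b\rangle_\nu=\langle j_b,P_1\Phi^a\rangle_\nu$, which we may take within $\varepsilon/2$ of $\sigma_{ab}$. So (13) provides $\Psi^{ab}$. ∎

### 4.3 Homogenization

For a real Schwartz function $f$, let $f_L=f(\cdot/L)\in\mathcal H_0$ and $f^s=f*\mathcal N_{sD}$. Thus $\partial_sf^s=\sum\sigma_{ab}\partial_a\partial_bf^s$.

**Proposition 4.2.** If $u$ is $\nu$-generic, then as $L\to\infty$,

$$\sup_{0\le s\le1}\big\|e^{-sL^2\mathcal L^*}f_L-(f^s)_L\big\|_{\mathcal H}=o(L^{d/2}).$$

*Proof.* For $\Phi\in\mathfrak C$, let $\Phi f_L\in\mathcal H$ be the kernel $\Phi(u,\omega;x,y)f(y/L)$. Genericity extends to Schwartz weights by approximation. Applied to the squared column norm of $\Phi$, it gives

$$L^{-d}\|\Phi f_L\|^2\to\|\Phi\|_\nu^2\,\|f\|_{L^2}^2.\tag{16}$$

For $\Phi\in\mathfrak C_B$ we have $\mathcal L^*(\Phi f_L)=(\mathcal L^*\Phi)f_L-i\Phi[H_0,f_L]$. The last term has kernel

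$$i\sum_\xi\Phi(x,y+\xi)h(\xi)\big(f_L(y+\xi)-f_L(y)\big).$$

Taylor's formula gives $\|f_L(\cdot+\xi)-f_L-L^{-1}(\xi\cdot\nabla f)_L\|_2\le C|\xi|^2L^{d/2-2}$. By (H), therefore,

$$\mathcal L^*(\Phi f_L)=(\mathcal L^*\Phi)f_L-L^{-1}\sum_b(\Phi j_b)(\partial_bf)_L+O_\Phi(L^{d/2-2}).\tag{17}$$

This is uniform over bounded sets of Schwartz functions. For $\Phi=I$ the error term is off-diagonal.

Take the correctors of Lemma 4.1. With $s=t/L^2$, set

$$\widetilde G(t)=(f^s)_L+L^{-1}\sum_a\Phi^a(\partial_af^s)_L+L^{-2}\sum_{a,b}\Psi^{ab}(\partial_a\partial_bf^s)_L .$$

By (17), $(\partial_t+\mathcal L^*)\widetilde G=L^{-1}r+L^{-2}r'$, where

$$\begin{aligned}r&=\sum_a(\mathcal L^*\Phi^a-j_a)(\partial_af^s)_L+O(L^{d/2-1}),\\ r'&=\sum_{a,b}(\mathcal L^*\Psi^{ab}-\Phi^aj_b+\sigma_{ab}I)(\partial_a\partial_bf^s)_L+O_\varepsilon(L^{d/2-1}).\end{aligned}$$

The error included in $r$ is the off-diagonal error for $\Phi=I$. Hence $P_0r=0$ exactly. By (16) and dominated convergence,

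$$\limsup_{L\to\infty}L^{-d}\int_0^1(\|r\|^2+\|r'\|^2)\,ds\le C\varepsilon^2 .$$

Let $Z=\widetilde G-e^{-t\mathcal L^*}f_L$. Lemma 2.1 for $\mathcal L^*$ gives

$$\begin{aligned}\tfrac d{dt}\langle Z,MZ\rangle&\le-cQ(Z)+CL^{-1}Q(Z)^{1/2}\|r\|+CL^{-2}\|Z\|\|r'\|\\ &\le CL^{-2}\big(\langle Z,MZ\rangle+\|r\|^2+\|r'\|^2\big).\end{aligned}$$

Both $Z(0)$ and $\widetilde G-(f^s)_L$ are $O_\varepsilon(L^{d/2-1})$. Apply Gronwall's inequality on $[0,L^2]$, let $L\to\infty$, and then let $\varepsilon\to0$. ∎

**Corollary 4.3.** Fix $\psi_0$, and let $p_t^z$ be the mean density for the initial state $\psi_0(\cdot-z)$. As $L\to\infty$,

$$\sup_{z\in\mathbb Z^d}\ \sup_{1/2\le s\le1}\Big|\sum_xf(x/L)\,p^z_{sL^2}(x)-f^s(z/L)\Big|\to0 .$$

*Proof.* Fix $0<\delta<1/2$, and let $F(t)$ solve $\dot F=-\mathcal LF$ with the density matrix of this state as initial value. Lemma 2.2 gives $\|F(\delta L^2)\|\le C_\delta L^{-d/2}$. By Proposition 4.2, uniformly in $z$ and $s$,

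$$\sum_xf_L(x)p^z_{sL^2}(x)=\big\langle e^{-(s-\delta)L^2\mathcal L^*}f_L,F(\delta L^2)\big\rangle=\sum_xf^{s-\delta}(x/L)\,p^z_{\delta L^2}(x)+o(1).$$

Apply (10) with $b=2$ to the potential $T_zu$. The mass of $p^z_{\delta L^2}$ outside $|x-z|\le\delta^{1/4}L$ is at most $C\delta^{1/2}+o(1)$. The function $f^s(y)$ is bounded and Lipschitz in $(s,y)$, so the last sum is $f^s(z/L)+O(\delta^{1/4})+o(1)$. Let $\delta\to0$. ∎

Taking $z=0$ and $s=1$ proves Theorem 2 for Schwartz functions, and hence weak convergence. The extension to unbounded $f$ follows from (11). ∎

## 5. Proof of Theorem 3

### 5.1 Two replicas

The vector $\psi_t\otimes\psi_t$ solves a Schrödinger equation on $\mathbb Z^{2d}$ with noise $v_x+v_{x'}$ and static part

$$H^{(2)}=(H_0+u)\otimes1+1\otimes(H_0+u).$$

So Pillet's formula applies to $K(t)=\mathbb E[\rho_t\otimes\rho_t\mid\omega_t=\cdot\,]$.

In this two-replica space, let $\mathcal H_0$ consist of the nonrandom kernels $K(x,x';y,y')$ supported on $\{x,x'\}=\{y,y'\}$. Let $\mathcal H_1$ consist of the nonrandom kernels supported on the complement, and $\mathcal H_2$ of the mean-zero kernels.

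Then (3) holds. Indeed, the potential terms vanish on $\mathcal H_0$. A hopping term changes exactly one of the four arguments, so it destroys the equality $x+x'=y+y'$. The inequality in (3) follows from (N4). Thus Lemma 2.1 and (6) apply.

Let $\mathsf s$ be the operator that swaps the two tensor factors. Then

$$K_0(t)=\eta_t(1+\mathsf s),\qquad\eta_t(x,x')=\frac{\mathbb E\big[|\psi_t(x)|^2|\psi_t(x')|^2\big]}{1+\delta_{xx'}},$$

where $\eta_t$ acts by multiplication.

**Lemma 5.1.** We have $\|K(t)\|\le Ct^{-d/2}$ and

$$\|\eta_t\|_\infty+\|K^\perp(t)\|\le C\|K(t)\|^{1/2}Q(K(t))^{1/4}.$$

*Proof.* The swap commutes with $H^{(2)}$, so $AK_0=[H^{(2)},\eta](1+\mathsf s)$. Since $\eta$ is symmetric, for $\xi\ne0$ this gives

$$(AK_0)(x+\xi,x';x,x')=h(\xi)(1+\delta_{x,x'}+\delta_{x+\xi,x'})\big(\eta(x,x')-\eta(x+\xi,x')\big).$$

By symmetry again, $\|\nabla\eta\|_2\le C\|AK_0\|$, where $\nabla$ is the gradient on $\mathbb Z^{2d}$. Also $\|\eta\|_1\le1$, $\|K\|\le1$ and $\|\eta\|_2\le\|K_0\|\le2\|\eta\|_2$. The proof of Lemma 2.2, in dimension $2d$, gives the first claim.

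Telescoping $\eta^2$ along a lattice line gives $\|\eta\|_\infty^2\le2\|\eta\|_2\|\nabla\eta\|_2$. Together with $\|K^\perp\|^2\le\|K\|Q(K)^{1/2}$, this gives the second claim. ∎

### 5.2 Self-averaging

Fix a real $f\in C_c^\infty(\mathbb R^d)$ and $t=L^2\ge1$. For $0\le s\le t$, put

$$G(s)=e^{-(t-s)\mathcal L^*}f_L,\qquad Y_s=\langle\psi_s,G_0(s)\psi_s\rangle .$$

The quantity in Theorem 3 is $Y_t=\sum_xf(x/\sqrt t)|\psi_t(x)|^2$.

**Proposition 5.2.** For every bounded $u$ and $0<s_0<t$,

$$\mathbb E(Y_t-Y_{s_0})^2\le C(t/s_0)^{d/2}\,t^{-1/8}.$$

*Proof.* We first estimate $G$. We have $\dot G(s)=e^{-(t-s)\mathcal L^*}(-iAf_L)$, with $\|f_L\|^2\le CL^d$ and $\|Af_L\|^2\le CL^{d-2}$. By (6),

$$\int_0^tQ(G)\,ds\le CL^d,\qquad\int_0^tQ(\dot G)\,ds\le CL^{d-2}.$$

Since $\dot G_0=-iP_0AG^\perp$, we have

$$\|\dot G_0\|^2\le\|A\dot G_0\|\|G^\perp\|\le Q(\dot G)^{1/2}Q(G)^{1/2}.$$

Likewise $|\frac d{ds}Q(G)|\le2Q(\dot G)^{1/2}Q(G)^{1/2}$, and $Q(G(t))\le CL^{d-2}$. It follows that

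$$\int_0^t\|\dot G_0\|^2ds\le CL^{d-1},\qquad\sup_{0\le s\le t}Q(G(s))\le CL^{d-1}.\tag{18}$$

Next, $Y_s$ is Lipschitz in $s$. Since $G_0$ commutes with the potentials,

$$\dot Y_s=\langle\psi_s,(\dot G_0+iAG_0)\psi_s\rangle .$$

Let $\mathcal F_s$ denote the past of the noise up to time $s$. By (2) and the Markov property,

$$\mathbb E[Y_t-Y_s\mid\mathcal F_s]=\langle\psi_s,G^\perp(s,\omega_s)\psi_s\rangle .$$

Insert these two formulas in the identity $(Y_t-Y_{s_0})^2=2\int_{s_0}^t(Y_t-Y_s)\dot Y_s\,ds$. This gives

$$\mathbb E(Y_t-Y_{s_0})^2=2\int_{s_0}^t\big\langle G^\perp\otimes(\dot G_0+iAG_0),\,K(s)\big\rangle\,ds.\tag{19}$$

The second tensor factor is nonrandom, so the norm of the tensor product is the product of the norms.

Put $\beta=\|K(s_0)\|\le Cs_0^{-d/2}$. Then $\|K(s)\|\le\beta$ for $s\ge s_0$, and $\int_{s_0}^tQ(K)\,ds\le C\beta^2$ by (6). By (18), the term containing $\dot G_0$ contributes at most $C\beta L^{d-1/2}$ to (19).

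For the other term, write $K=K^\perp+\eta+\eta\mathsf s$. The pairing with $\eta$ vanishes, because $AG_0$ has zero diagonal. The pairing with $\eta\mathsf s$ has modulus at most

$$\sum_{x,x'}|G_1(x,x')|\,|(AG_0)(x',x)|\,\eta(x,x')\le Q(G)\|\eta\|_\infty .$$

The pairing with $K^\perp$ has modulus at most $Q(G)\|K^\perp\|$. By Lemma 5.1, Hölder's inequality and (18), the total contribution of this term is at most

$$\begin{aligned}C\beta^{1/2}\int_{s_0}^tQ(G)Q(K)^{1/4}ds&\le C\beta\Big(\int_0^tQ(G)^{4/3}ds\Big)^{3/4}\\ &\le C\beta\big(L^{(d-1)/3}L^d\big)^{3/4}=C\beta L^{d-1/4}.\end{aligned}$$

Since $L=\sqrt t$, the proposition follows. ∎

### 5.3 Convergence along a sequence

Let $\psi_0$ be finitely supported. Take $s_0=t^{1-1/(8d)}$ and $r=(s_0t)^{1/4}=o(L)$. For large $t$, Proposition 5.2 and (10) give

$$\mathbb E(Y_t-Y_{s_0})^2\le Ct^{-1/16},\qquad\mathbb E\|1_{|x|>r}\psi_{s_0}\|^2\le Ct^{-1/(16d)}.$$

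Both bounds are summable along $t_n=n^{32d}$. So both random quantities tend to zero almost surely along $t_n$.

By (2), the value of $G_0(s_0)$ at a site $z$ is the mean of $f_L$ at time $t-s_0$ for the initial state $\delta_z$. It is bounded by $\|f\|_\infty$. By Corollary 4.3 it equals $f^1(0)+o(1)$ uniformly in $|z|\le r$, with a nonrandom error. Hence, almost surely,

$$\sum_xf(x/\sqrt{t_n})|\psi_{t_n}(x)|^2\to f^1(0)=\int f\,d\mathcal N_D .$$

### 5.4 Intermediate times

Now put $L=\sqrt{t_n}$ and $R=\sqrt{t_{n+1}-t_n}$, so that $R/L\asymp n^{-1/2}$. For $t\in[t_n,t_{n+1}]$, let $\widetilde U(t)$ be the propagator from $t_n$ to $t$ with the hopping truncated at $R$. Duhamel's formula and (H) give

$$\|U(t,t_n)-\widetilde U(t)\|\le R^2\sum_{|\xi|>R}|h(\xi)|\to0 .$$

By stationarity and Lemma 2.3, with $F=|\delta_y\rangle\langle\delta_y|$ and $\phi=|\cdot-y|$,

$$\mathbb E|\widetilde U(t;x,y)|^2\le Ce^{-|x-y|/R}.$$

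Tile $\mathbb Z^d$ by a grid of cubes of side $\ell=\lceil\sqrt{RL}\,\rceil$. Write $\widetilde U=U'+U''$, where $U'$ keeps the blocks between equal or neighbouring cubes, diagonal neighbours included.

Each such block has norm at most one, so its commutator with $f_L$ has norm at most $C\ell/L$. For each of the $3^d$ relative positions, the blocks have mutually orthogonal domains and ranges. Thus $\|[f_L,U']\|\le C\ell/L\to0$.

The kernel $U''$ is supported on $|x-y|\ge\ell$, so

$$\mathbb E\|[f_L,U'']\|_{HS}^2\le CL^d\sum_{|\xi|\ge\ell}e^{-|\xi|/R}\le CL^dR^de^{-cn^{1/4}}.$$

This bound is summable over all $n$ and all integers $t\in[t_n,t_{n+1}]$. Therefore, almost surely, $\|[f_L,U(t,t_n)]\|\to0$ uniformly over these integers. This norm bounds $|\langle\psi_t,f_L\psi_t\rangle-\langle\psi_{t_n},f_L\psi_{t_n}\rangle|$.

Between integer times, $|\frac d{dt}\langle\psi_t,f_L\psi_t\rangle|\le\|[H_0,f_L]\|\le C/L$. Also $\|f_{\sqrt t}-f_L\|_\infty\to0$ uniformly on $[t_n,t_{n+1}]$. So the limit holds along all real times.

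Finally, intersect the probability-one events over countable dense families of test functions $f$ and of finitely supported unit vectors $\psi_0$. Unitarity extends the limit to every unit vector. Vague convergence of probability measures to a probability measure is weak convergence. The $L^1$ statement follows from bounded convergence and (11). This proves Theorem 3. ∎

**Remark 5.3.** Put $b_x=B^{-1}v_x$. If $v\ne0$ and $\sum_x|\langle b_0,b_x\rangle|^2<\infty$, then (N4) holds for some $\chi>0$.

To see this, note that the spectral measure of $(b_x)$ has a nonzero density. A nonzero trigonometric polynomial vanishes only on a null set, so the $b_x$ are linearly independent. Suppose a sequence of combinations admissible in (N4) had norms tending to zero. Pass to a subsequence along which each difference of the four sites is either constant or divergent. The combinations then split into translates of fixed combinations, not all zero. These translates are asymptotically orthogonal, a contradiction.

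## 6. Weak noise

### Proof of Theorem 4

**(a)** The bounds were proved after (15). Section 4 applies unchanged with $A\Phi=[H_0+gw,\Phi]$. By (12), $N$ does not depend on $g$ or $\lambda$. The operator $\Gamma$ depends on $(g,\lambda)$ through a bounded affine term. Hence $\Gamma^{-1}$, $\Sigma_\lambda$ and $\Lambda^{-1}$ are real analytic, and so is $D$.

**(b)** Let $S=\Pi A\Pi$ on $N$, and let $\Pi_0$ be the projection onto $\ker S$. We claim that, strongly as $\lambda\to0$,

$$J_\lambda:=\lambda^2\Lambda^{-1}\ \longrightarrow\ J_0:=\Pi_0(\Pi_0\Sigma_0\Pi_0)^{-1}\Pi_0 .$$

This is a strong form of [S, Lemma D.1]. By (14), $J_\lambda$ is uniformly bounded, and $\Sigma_\lambda\to\Sigma_0$ in norm. For $y\in\ker S$ and $z\in N$,

$$J_\lambda\Pi\Sigma_\lambda y=y,\qquad J_\lambda\,iSz=\lambda^2(z-J_\lambda\Pi\Sigma_\lambda z)\to0 .$$

Every $\phi\in N$ is the sum of $\Pi\Sigma_0J_0\phi$ and an element of $\overline{\operatorname{ran}S}$, so the claim follows. By (14) and (15), $D^0$ exists and $k\cdot D^0k\asymp\|\Pi_0j_k\|_\nu^2$.

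Let $E$ be the projection onto $\ker A$ in $\widehat{\mathcal H}$. With $H=H_0+w$, we have $e^{itH}(k\cdot X)e^{-itH}-k\cdot X=\int_0^te^{isA}j_k\,ds$. Apply this identity to $\delta_0$ and use the mean ergodic theorem:

$$\mathcal M_k(t)=\Big\|\int_0^te^{isA}j_k\,ds\Big\|_\nu^2,\qquad W(k)=\|Ej_k\|_\nu^2\le\frac{\mathcal M_k(t)}{t^2}\quad(t>0).\tag{20}$$

The kernel $\Phi=Ej_k$ is independent of $\omega$. From $P_0A\Phi=0$ we get $\Phi_1\in N$, and then $S\Phi_1=-\Pi A_0\Phi_0=0$. Hence

$$\|\Phi\|_\nu^2=\langle\Phi_1,j_k\rangle_\nu\le\|\Phi\|_\nu\|\Pi_0j_k\|_\nu .$$

Thus $W(k)\le\|\Pi_0j_k\|_\nu^2$.

Now let $h$ be real. Transposition commutes with the $P_i$ and anticommutes with $A$, so it commutes with $\Pi$ and $\Pi_0$. Since $j_k$ is antisymmetric, $\Psi=\Pi_0j_k$ is antisymmetric and $A\Psi$ is symmetric. But $S\Psi=0$ places $A\Psi$ in $\overline{\operatorname{ran}A_0}$, which consists of antisymmetric kernels. So $A\Psi=0$. Then $\|\Psi\|_\nu^2=\langle\Psi,Ej_k\rangle_\nu$, which gives $\|\Pi_0j_k\|_\nu^2\le W(k)$.

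**(c)** Let $u$ have a period lattice $\mathbb L$ of index $n$, and let $\nu$ be uniform on its orbit. Then $\langle\Phi,\Psi\rangle_\nu$ is the trace per site of $\Phi^*\Psi$. Let $\mathbb L^*\subset\mathbb T^d$ be the annihilator of $\mathbb L$, and put $\hat h(\kappa)=\sum_\xi h(\xi)e^{-i\kappa\cdot\xi}$. The Fourier transform represents $H_0+u$ by the $n\times n$ matrices

$$H(\kappa)=\operatorname{diag}\big(\hat h(\kappa+\ell)\big)_{\ell\in\mathbb L^*}+\widehat U,$$

where $\widehat U$ is constant. It represents $j_k$ by $k\cdot\nabla H(\kappa)$.

Suppose $W(k)=0$. The product of $(H_0+w)^{r-1}$ with translation by $a\in\mathbb L$ lies in $\ker A$, so it is orthogonal to $j_k$. That is,

$$\int_{\mathbb T^d}e^{i\kappa\cdot a}\,k\cdot\nabla\operatorname{tr}H(\kappa)^r\,d\kappa=0\qquad(a\in\mathbb L,\ r\ge1).$$

Since $\operatorname{tr}H(\kappa)^r$ is $\mathbb L^*$-periodic, it is constant along every line with direction $k$.

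The polynomial map $z\mapsto\big(\operatorname{tr}(\operatorname{diag}z+\widehat U)^r\big)_{r=1}^n$ on $\mathbb C^n$ has finite fibres, as is known from the additive inverse eigenvalue problem [F]. Indeed, its top-degree parts are the first $n$ power sums, whose only common zero is $0$. Each fibre is therefore a bounded complex algebraic set, hence finite.

So the continuous function $\hat h$ takes finitely many values on each such line, and $k\cdot\nabla\hat h\equiv0$. By (H), $k=0$. Now apply (b).

**(d)** Let $\mathfrak m$ be the spectral measure of $j_k$ for $A$. By (20), $\int|\int_0^te^{is\zeta}ds|^2\,\mathfrak m(d\zeta)$ is bounded in $t$. Averaging over $t$ and using Fatou's lemma gives $\mathfrak m(\{0\})=0$ and $\int\zeta^{-2}\,\mathfrak m(d\zeta)<\infty$.

Thus $j_k=iA\Xi$ for some $\Xi\in\widehat{\mathcal H}_0\oplus\widehat{\mathcal H}_1$ independent of $\lambda$. Since $P_0j_k=0$, we have $\Xi_1\in N$ and $j_k=iS\Xi_1$. Therefore

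$$\Lambda^{-1}j_k=\Xi_1-J_\lambda\Pi\Sigma_\lambda\Xi_1,$$

which converges in norm as $\lambda\to0$. By (15), $\lambda^{-2}k\cdot Dk$ converges. The limit is positive definite by (a). ∎

### Proof of Corollary 5

For irrational $\alpha$, all phases $\theta$ are generic for the same $\nu$. So existence, independence of $\theta$ and analyticity follow from Theorems 2 and 4(a). Let $H_\theta$ be the almost Mathieu operator. Shifting $\theta$ by $1/2$ if necessary, assume $g\ge0$.

For $g>1$ and Diophantine $\alpha$, Jitomirskaya and Krüger [JK, Corollary 1.2] proved

$$\int_0^1\sup_t|\langle\delta_x,e^{-itH_\theta}\delta_0\rangle|\,d\theta\le Ce^{-c|x|},$$

with constants depending on $g$ and $\alpha$. So Theorem 4(d) applies.

For $g<1$ we use rational approximation, in the spirit of [L]. For rational $\alpha$, Avron, van Mouche and Simon [AMS, Theorem 1] proved that $\bigcap_\theta\operatorname{spec}H_\theta$ has Lebesgue measure $4(1-g)$.

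Fix such an $\alpha$, with denominator $n$, and fix $\theta$. Let $e_1,\dots,e_n$ be the band functions of $H_\theta$ on $[0,2\pi/n]$. They are simple eigenvalues for almost every quasimomentum, so the time-averaged velocity has eigenvalues $e_i'(\kappa)$. Each band is traversed twice. By (20) and Cauchy–Schwarz, the uniform measure on this periodic orbit has

$$W(1)=\frac1{2\pi}\sum_{i=1}^n\int_0^{2\pi/n}e_i'(\kappa)^2\,d\kappa\ge\Big(\frac{|\operatorname{spec}H_\theta|}{\pi}\Big)^2\ge\frac{16(1-g)^2}{\pi^2}.$$

Use the inequality in (20) and average over $\theta$. For every rational $\alpha$ and every $t>0$,

$$\int_0^1\sum_xx^2|\langle\delta_x,e^{-itH_\theta}\delta_0\rangle|^2d\theta\ge\frac{16(1-g)^2}{\pi^2}\,t^2 .$$

For fixed $t$, the left side is continuous in $\alpha$, since the matrix elements are continuous and bounded by $\sum_{r\ge|x|}(4t)^r/r!$. The inequality therefore holds for all $\alpha$. Hence $W(1)>0$, and Theorem 4(b) applies. ∎
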